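\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,geometry}
\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\oo}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Generic identifiability of homogeneous varieties]{Generic identifiability of homogeneous varieties in large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the generically identifiable rational homogeneous varieties $X\subset\p(V)$ with $\dim V\ge 45(\dim X+1)^3$. They form six series, one for each type of irreducible Hermitian symmetric space. For every $G/P$, and in particular for every product of projective spaces, this decides all but finitely many embeddings. The main step is a count of the divisors contracted by a birational tangential projection.
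\end{abstract}
\maketitle

\section{Introduction}

Sylvester proved that a general binary form of degree $2k-1$ is a sum of $k$ powers of linear forms in exactly one way. Such an expression is called a canonical form. One can look for canonical forms of ordinary, partially symmetric or alternating tensors, and more generally in any irreducible representation $V$ of a complex semisimple group $G$. The summands are then the vectors lying over the closed orbit $X\subset\p(V)$. We call such an $X$ a \emph{homogeneous variety}.

\begin{dfn}
Let $X\subset\p(V)$ be an irreducible nondegenerate variety of dimension $n$, with affine cone $\hat X$. A \emph{decomposition} of $v\in V$ is an expression $v=x_1+\dots+x_k$ with $x_i\in\hat X$, taken up to order. We say that $X$ is \emph{generically identifiable of rank $k$} if the general $v$ has a unique shortest decomposition and this has $k$ terms. In that case $\dim V=k(n+1)$.
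\end{dfn}

The problem is to list the generically identifiable homogeneous varieties. For Veronese varieties it was solved by Galuppi and Mella \cite{GM}, after \cite{Mel}: besides binary forms there are only ternary quintics and quaternary cubics. For Segre varieties an answer is conjectured in \cite{HOOS}. Casarotti and Mella \cite{CM} exclude the Segre--Veronese embeddings of $\prod\p^{n_i}$ that have all degrees $d_i>n_i+1$ and rank greater than $2n$. Products of lines in degrees at least three are excluded in \cite{MM}, and $\Lambda^4\C^9$ is treated numerically in \cite{BV}. Ciliberto and Russo \cite{CR06} study arbitrary curves and smooth surfaces, and raise the question in higher dimension. We solve the problem for all homogeneous varieties whose rank is large compared with their dimension.

\begin{thm}\label{main}
Let $X\subset\p(V)$ be a homogeneous variety of dimension $n$, with $\dim V\ge45(n+1)^3$. Then $X$ is generically identifiable if and only if it is the Segre product $v_d(\p^1)\times Y$, where $Y$ appears in the following table and $\ell$ divides $d+1$.
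\[
\begin{array}{l|c|c|c}
Y&\ell&\text{rank}&\g\\ \hline
\p^{a-1}\times\p^{b-1},\quad a,b\ge1&(a+b)/\gcd(a,b)&(d+1)ab/(a+b)&\mathfrak{sl}_{a+b}\\
v_2(\p^{m-1}),\quad m\ge2&2&(d+1)m/2&\mathfrak{sp}_{2m}\\
\mathrm{Gr}(2,m),\quad m\ge4&4/\gcd(2,m)&(d+1)m/4&\mathfrak{so}_{2m}\\
\text{quadric }Q^{m-2},\quad m\ge3&2&d+1&\mathfrak{so}_{m+2}\\
\text{spinor tenfold in }\p^{15}&3&4(d+1)/3&\mathfrak e_6\\
\text{Cayley plane in }\p^{26}&2&3(d+1)/2&\mathfrak e_7
\end{array}
\]
For $Y$ in the table, the criterion $\ell\mid d+1$ is valid for every $d\ge1$.
\end{thm}

In particular, the only generically identifiable Segre--Veronese varieties in this range are those of the first two rows. The varieties $Y$ are the varieties of lines through a point of the irreducible compact Hermitian symmetric spaces, whose Lie algebras are in the last column. Sylvester's theorem is the case where $Y$ is a point.

Several members of the list are known. For $d=1$ one finds the normal forms of pencils of square matrices, and the variety $\p^1\times Q$ of \cite{CMR}. The cases where $Y$ is a linear space or a conic are in \cite{CR06}. The first row is, in a different language, the uniqueness of generic partial realizations of linear systems \cite{Tet}. The number $\ell$ also governs the count of rational curves through general points of a Hermitian symmetric space \cite{BP}. We give one proof for all rows.

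To show that there are no other examples we use the following result, which needs neither a group action nor smoothness.

\begin{thm}\label{pencil}
Let $X$ be a generically identifiable variety of dimension $n\ge2$ and rank $k\ge2$. Assume that
\begin{equation}\label{star}
\text{the join of the tangent variety of $X$ with $k-2$ copies of $X$ is a hypersurface.}
\end{equation}
Then the projection from the tangent spaces at $k-1$ general points maps the exceptional divisors over these points onto hypersurfaces $F_1,\dots,F_{k-1}\subset\p^n$. Either $k\le n+5$, or all the $F_i$ belong to one pencil.
\end{thm}

For $k=2$, $F_1$ is the fundamental hypersurface of \cite{CR11}. Ternary quintics attain the bound: there $n=2$, $k=7$, and the $F_i$ are the six conics through five out of six points.

Section \ref{setup} collects our tools. In Section \ref{reduction} we prove Theorem \ref{pencil}, verify \eqref{star} for homogeneous varieties of large rank, and deduce that $X=v_d(\p^1)\times Y$. There are then three possibilities for $Y$, treated in Sections \ref{first}, \ref{second} and \ref{third}. We do not classify the varieties below the bound of Theorem \ref{main}. Remark \ref{low} exhibits a further infinite series in that range.

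\section{Geometric setup}\label{setup}

We write $T_x\subset V$ for the affine tangent space at a smooth point $x$. If $X$ is generically identifiable of rank $k$, then Terracini's lemma gives
\begin{equation}\label{direct}
V=T_{p_1}\oplus\dots\oplus T_{p_k}\qquad\text{for general }p_1,\dots,p_k.
\end{equation}
The next lemma goes back to \cite{CMR}, \cite{CR06} and \cite{Mel}.

\begin{lem}\label{project}
Let $X$ be generically identifiable of rank $k$, and let $\Lambda$ be the sum of the tangent spaces at $k-j$ general points. Then the general element of $V/\Lambda$ is the class of $x_1+\dots+x_j$ for a unique unordered $j$-tuple in $\hat X$. For $j=1$, this says that the tangential projection $\tau:X\dashrightarrow\p(V/\Lambda)=\p^n$ is birational.
\end{lem}
\begin{proof}
The map $\hat X^j\to V/\Lambda$ is dominant and generically finite by \eqref{direct}. Let $\psi_i$ be a local parametrization of $\hat X$ centred at the $i$-th point. The maps
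\[
(u,x)\longmapsto\sum_{i=1}^{k-j}\frac{\psi_i(\varepsilon u_i)-\psi_i(0)}{\varepsilon}+x_1+\dots+x_j
\]
extend holomorphically to $\varepsilon=0$, where the first sum becomes a linear isomorphism onto $\Lambda$. Two different $j$-tuples over a general class give two nondegenerate preimages of a vector for $\varepsilon=0$. These persist for small $\varepsilon\ne0$ and for all nearby vectors. Hence an open set of vectors has two decompositions. They are different, because the summands $\psi_i(\varepsilon u_i)/\varepsilon$ are large and the other $j$ are bounded.
\end{proof}

We will let points collide, as in \cite{GM}. Let $\varphi:(\C^n,0)\to\hat X$ lift a chart of $X$ at $p$. For $v\in\C^n$ set
\[
W(p,v)=T_p+\langle\partial_v\partial_w\varphi(0):w\in\C^n\rangle,\qquad c(p,v)=\partial_v^3\varphi(0).
\]
For general $(p,v)$, the space $W(p,v)$ is a general tangent space of the tangent variety. So \eqref{star} says that, for general data,
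\begin{equation}\label{star2}
\dim\big(W(p_1,v)+T_{p_2}+\dots+T_{p_{k-1}}\big)=\dim V-1.
\end{equation}

\begin{rmk}\label{collide}
If $u'-u=v$, every vector of $W(p,v)+\langle c(p,v)\rangle$ is a limit of vectors of $T_{\varphi(\varepsilon u)}+T_{\varphi(\varepsilon u')}$ as $\varepsilon\to0$. For $W(p,v)$ take difference quotients. For $c(p,v)$ use the identity
\[
x'(0)+x'(\varepsilon)-\tfrac2\varepsilon\big(x(\varepsilon)-x(0)\big)=\tfrac{\varepsilon^2}{6}x'''(0)+O(\varepsilon^3)
\]
on the segment joining the two points.
\end{rmk}

\begin{lem}\label{stationary}
Let $V$ be an irreducible $G$-module. Let $S_a$ be the sum of $a$ general members of an irreducible $G$-invariant family of $s$-dimensional subspaces, and let $B\subset V$ be a fixed subspace.
\begin{enumerate}
\item If $\dim V-as\ge\binom s2$, then $\dim S_a=as$.
\item If $as-\dim V\ge\binom s2$, then $S_a=V$.
\item If $\dim V-as\ge s\dim B$, then $S_a\cap B=0$.
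\end{enumerate}
\end{lem}
\begin{proof}
The stationarity lemma of Blomenhofer and Casarotti \cite{BC}, which builds on work of {\AA}dlandsvik and Nenashev, states that $\dim(B\cap S_j)=\dim(B\cap S_{j+1})\ne0$ implies $S_j=V$. So once $\dim(B\cap S_j)$ is positive, it increases strictly until $S_j=V$. This gives (3). Now take for $B$ a general member of the family. It follows that each of the values $1,\dots,s-1$ occurs at most once among the differences $\dim S_{j+1}-\dim S_j$. These differences are nonincreasing and vanish only when $S_j=V$. This gives (1) and (2).
\end{proof}

Finally we need the list of homogeneous varieties with degenerate secants, see \cite[Chapter III]{Zak} and \cite{Kaj}.

\begin{thm}\label{zak}
Let $Y$ be a homogeneous variety, and let $\delta=\dim(T_y\cap T_{y'})$ for general $y,y'\in Y$. If $\delta>0$, then $Y$ appears in the table of Theorem \ref{main}, or it is one of the following:
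\begin{enumerate}
\item a smooth hyperplane section of $\p^{m-1}\times\p^{m-1}$ or of $\mathrm{Gr}(2,2m)$ with $m\ge3$, or of the Cayley plane, where $\delta=1,3,7$ respectively;
\item the adjoint variety of a simple Lie algebra not isomorphic to one of type $A$ or $C$, where $\delta=1$.
\end{enumerate}
\end{thm}

\section{Problem reduction}\label{reduction}

\begin{proof}[Proof of Theorem \ref{pencil}]
Let $p_1,\dots,p_{k-1}$ be general and let $\Lambda=\sum T_{p_i}$. By Lemma \ref{project}, the projection $\tau$ from $\Lambda$ is birational. Let $E_i$ be the exceptional divisor of the blow-up of $p_i$. In a chart at $p_i$, the class of $\varphi$ modulo $\Lambda$ is $\bar\varphi(u)=q(u)+O(|u|^3)$, with $q$ quadratic. By \eqref{star2}, the differential of $q$ has generic rank $n$. So $\tau$ maps $E_i$ onto a hypersurface $F_i$. Since $\tau$ is birational, it is a local isomorphism at the general point of $E_i$, and no other prime divisor maps onto $F_i$. In particular the $F_i$ are distinct. By symmetry they have the same degree. We also write $F_i$ for their equations.

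Let $J$ be the divisor on the smooth locus of $X$ with local equation
\[
\det(\bar\varphi,\partial_1\bar\varphi,\dots,\partial_n\bar\varphi).
\]
Its support is the set of $x$ with $\Lambda+T_x\ne V$. If $\varepsilon$ is a local equation of $E_i$, then $\tau$ is given on the blow-up by $\bar\varphi/\varepsilon^2$. The corresponding determinant is the one above multiplied by $\varepsilon^{n-1}\varepsilon^{-2(n+1)}$, and it is a unit at the general point of $E_i$. Hence
\begin{equation}\label{mult}
\operatorname{mult}_{p_i}J=n+3.
\end{equation}

Consider $f=(F_1/F_2)\circ\tau$. All its zeros and poles on the smooth locus of $X$ are components of $J$. Indeed, any other prime divisor there is mapped by $\tau$ onto a hypersurface, which cannot be $F_1$ or $F_2$.

Assume $k\ge n+6$. We claim that $f$ is regular and nonzero at $p_3$. Let the points vary, and choose equations $F_i$ with coefficients in $K=\C(X^{k-1})$. Then $f$ is a rational function of $(p_1,\dots,p_{k-1},x)\in X^k$, and $J$ is a divisor on the smooth locus of $X^k$, invariant under permutations. Let $\mathcal D$ be the set of its components that contain the diagonal $\{x=p_3\}$. By \eqref{mult},
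\[
|\mathcal D|\le n+3<k-2.
\]
The alternating group on the $k-2$ indices different from $3$ acts on $\mathcal D$. As $k-2\ge5$, this group has no nontrivial action on fewer than $k-2$ objects. So $\sigma=(12)(45)$ fixes every $D\in\mathcal D$. On the other hand $\sigma f=\lambda/f$ for some $\lambda\in K^*$, and $\operatorname{ord}_D\lambda=0$ because $D$ dominates $X^{k-1}$. Therefore $\operatorname{ord}_Df=-\operatorname{ord}_Df=0$. No zero or pole of $f$ contains the diagonal, which proves the claim.

It follows that $f$ is constant on $E_3$, so $F_1-f(p_3)F_2$ vanishes on $F_3$. Since the degrees agree, $F_3$ belongs to the pencil spanned by $F_1$ and $F_2$. The same holds for $F_4,\dots,F_{k-1}$.
\end{proof}

From now until the end of Section \ref{second}, \emph{$X$ is a generically identifiable homogeneous variety of dimension $n\ge2$ and rank $k$}.

Lemma \ref{stationary} does not give \eqref{star2} directly, since the space there has codimension one. We gain room by letting about $k/2$ pairs of points collide at once.

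\begin{pro}\label{tangent}
If $k\ge4(n+1)^2$, then \eqref{star} holds.
\end{pro}
\begin{proof}
The variety $X$ is smooth, and its secant variety has dimension $2n+1$. By the theorem of Fulton and Hansen \cite{FH}, its tangent variety has dimension $2n$. So the general $W(p,v)$ has dimension $2n+1$.

Write $k=2a+b$ with $b\in\{0,1\}$. Then $\dim V-a(2n+1)\ge a\ge(2n+1)(n+1)$. By Lemma \ref{stationary}, the sum
\[
S=W(p_1,v_1)+\dots+W(p_a,v_a)+\textstyle\sum_{j\le b}T_{q_j}
\]
is direct for $\beta=((p_i,v_i),q_j)$ in a dense open set $\mathcal B\subset(TX)^a\times X^b$. It has codimension $a$. We will show that the vectors $c_i=c(p_i,v_i)$ form a basis of $V/S$ for general $\beta$. This suffices: by Remark \ref{collide} and semicontinuity, we can then replace $W(p_i,v_i)+\langle c_i\rangle$ by two tangent spaces for each $i\ge2$, and we obtain \eqref{star2}.

Suppose instead that the $c_i$ span a space of dimension $\rho<a$ in $V/S$. Shrink $\mathcal B$ so that $\rho$ is constant. Let $I\subset\mathcal B\times V^*$ be the vector bundle of the linear forms vanishing on $S$. Let $I'\subset I$ be the subbundle of those that also vanish on all $c_i$. It has codimension $\rho$ and positive rank. Let $\pi:I\to V^*$ be the projection, and let $(\beta,H)\in I'$ be general.

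In a chart put $h=H\circ\varphi$. Let $\Sigma\subset X$ be the scheme defined by $h=dh=0$. Let $P\subset TX$ be the scheme of the pairs $(p,v)$ with
\[
h(p)=0,\qquad dh(p)=0,\qquad h''_p(v,\cdot)=0,
\]
and let $P'\subset P$ be the locus where $h'''_p(v,v,v)=0$. The scheme $\pi^{-1}(H)$ is open in $P^a\times\Sigma^b$, and the fibre of $\pi_{|I'}$ is open in $(P')^a\times\Sigma^b$. By generic smoothness, the local dimension of the latter fibre is the dimension of $\ker d\pi\cap TI'$. This space has codimension at most $\rho$ in $\ker d\pi$. Hence
\[
\sum_{i=1}^a\big(\dim T_{(p_i,v_i)}P-\dim_{(p_i,v_i)}P'\big)\le\rho<a.
\]
The summands are nonnegative. They are equal to each other, by symmetry and the irreducibility of $I'$. So they vanish: near $(p_i,v_i)$, the scheme $P$ is smooth and equal to $P'$.

Let $N$ be the kernel of $h''_{p_i}$. Since $\{p_i\}\times N\subset P$, the cubic form $h'''_{p_i}$ vanishes on a neighbourhood of $v_i$ in $N$, and so on all of $N$. Thus $h'''_{p_i}(v_i,v_i,\cdot)$ vanishes on $N$, and there is a vector $\eta_i$ with
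\[
h''_{p_i}(\eta_i,\cdot)+h'''_{p_i}(v_i,v_i,\cdot)=0.
\]
Together with $h''_{p_i}(v_i,\cdot)=0$, this says that $(v_i,\eta_i)$ is tangent to $P$ at $(p_i,v_i)$.

Near a general point of $I'$, we can choose these vectors as holomorphic vector fields tangent to the fibres of $\pi_{|I'}$. Take a local section $\beta\mapsto H_\beta\ne0$ of $I'$, and follow the $i$-th field for a small time $\varepsilon$. We get a point $p_i'=p_i+\varepsilon v_i+O(\varepsilon^2)$ such that $H_\beta$ vanishes on $T_{p_i'}$. The map $\beta\mapsto((p_i,(p_i'-p_i)/\varepsilon),q_j)$ is close to the identity. So the $k$-tuples $(p_i,p_i',q_j)$ fill an open subset of $X^k$. The form $H_\beta$ vanishes on all $k$ tangent spaces, contradicting \eqref{direct}.
\end{proof}

\begin{pro}\label{product}
If $k\ge6(n+1)^2$, then $X=v_d(\p^1)\times Y$ with $Y$ homogeneous and $d\ge3$. Moreover, the tangent spaces at $k$ points do not span $V$ when two of the points lie in the same fibre of $X\to\p^1$.
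\end{pro}
\begin{proof}
By Proposition \ref{tangent} and Theorem \ref{pencil}, the $F_i$ lie in a pencil. Pull it back to $X$, remove its fixed part, and let $D_i$ be the member corresponding to $F_i$. The $D_i$ are nonzero and linearly equivalent, and no two have a common component. As we saw in the proof of Theorem \ref{pencil}, they are supported on $J$.

The Picard group of $X$ has a basis of fundamental weights $\omega_\alpha$. Effective classes have nonnegative coordinates, and classes with positive coordinates are very ample. Let $L=\sum d_\alpha\omega_\alpha$ be the hyperplane class. The class of $J$ is $K_X+(n+1)L$, and $-K_X$ is ample. If $\omega_\alpha$ occurs in the class of $D_i$, it occurs in at least $k-1$ different components of $J$. Hence $k-1<(n+1)d_\alpha$, that is,
\[
d_\alpha\ge m:=\lceil k/(n+1)\rceil\ge6(n+1).
\]
Let $A$ be the sum of the $\omega_\alpha$ that occur. Then $L-(m-1)A$ is very ample.

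Suppose that $|A|$ maps $X$ onto a variety of dimension at least two. Choose a transcendence basis $u_1,\dots,u_n$ of $\C(X)$ such that $1,u_1,u_2$ come from sections of $A$, and $1,u_3,\dots,u_n$ come from sections of $L-(m-1)A$. Multiply the latter by the monomials of degree less than $m$ in $u_1,u_2$. This gives independent sections of $L$, so
\[
(n-1)\frac{m(m+1)}2\le k(n+1)\le m(n+1)^2.
\]
Then $m<2(n+1)^2/(n-1)\le6(n+1)$, a contradiction.

So $|A|$ maps $X$ onto $\p^1$. This means that $A$ is the fundamental weight of a factor of $G$ of rank one, and $X=v_d(\p^1)\times Y$ with $d\ge m$. The $D_i$ are unions of fibres, so $f=(F_1/F_2)\circ\tau$ is a function on $\p^1$. It vanishes along $E_1$, hence on the fibre through $p_1$. This fibre is therefore contained in $J$, which proves the last assertion.
\end{proof}

To restrict $Y$ we use collisions of three points whose limits move in a pencil.

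\begin{lem}\label{triples}
Let $k\ge45(n+1)^2$. Suppose that $A^-\subset A^+\subset V$ have dimensions $3n+2$ and $3n+4$, and that every space strictly between them is a limit of sums of three tangent spaces. Fix $j\in\{2,3\}$ and a subspace $B\subset V$, and let $\Lambda$ be the sum of $k-j$ general tangent spaces.
\begin{enumerate}
\item If $\dim B=j(n+1)$, then $V=B\oplus\Lambda$.
\item If $\dim B=j(n+1)+1$, then $B\cap\Lambda$ is a general line in $B$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $k-j=3a+b$ with $0\le b\le2$. Then $a\ge(3n+2)(5n+6)$. Let $R$ be the sum of $b$ general tangent spaces, and let $A_i^-\subset A_i^+$, for $1\le i\le a$, be general translates of the given pair. We have $\dim(B+R)\le5n+6$ and
\[
\dim V-a(3n+2)\ge a,\qquad a(3n+4)-\dim V\ge a-5(n+1)\ge\tbinom{3n+4}2.
\]
By Lemma \ref{stationary}, the sum $B+R+\sum A_i^-$ is direct, and $\sum A_i^+=V$.

For $\lambda\in(\p^1)^a$, let $A_i(\lambda_i)$ be the corresponding intermediate spaces, and put $\Lambda(\lambda)=R+\sum A_i(\lambda_i)$. When this sum is direct, it is a limit of spaces $\Lambda$. So it is enough to prove both statements for $\Lambda(\lambda)$ with $\lambda$ general.

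(1) The quotient of $V$ by $B+R+\sum A_i^-$ has dimension $a$. It is spanned by the images $Q_i$ of the $A_i^+$. The dimension of the span of $m$ of the $Q_i$ depends only on $m$, and is a concave function of $m$. So it is at least $m$. By Rado's theorem on independent transversals \cite{Rad}, the quotient has a basis with one vector in each $Q_i$. This basis gives a $\lambda$ with $V=B\oplus\Lambda(\lambda)$.

(2) Apply (1) to a hyperplane of $B$. We find that $B\cap\Lambda(\lambda)$ is spanned by one vector $o(\lambda)$, and that $B/\langle o\rangle\cong V/\Lambda(\lambda)$. Choose bases $c_i,c_i'$ of $A_i^+$ modulo $A_i^-$, and write
\[
o(\lambda)\equiv\sum_i\rho_i(\lambda)(c_i+\lambda_ic_i')\quad\text{modulo }R+\textstyle\sum A_i^-.
\]
Some $\rho_i$ is nonzero, because $B$ meets $R+\sum A_i^-$ trivially. By symmetry, all of them are nonzero. Now $\partial o/\partial\lambda_i\equiv\rho_ic_i'$ modulo $\Lambda(\lambda)$, and the $c_i'$ span $V/\Lambda(\lambda)$. Hence $\lambda\mapsto[o(\lambda)]\in\p(B)$ is dominant.
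\end{proof}

In the remaining sections $X=v_d(\p^1)\times Y$, with $Y\subset\p(U)$ of dimension $n-1$, and $V=\C^{d+1}\otimes U$. We put $e(t)=e_0+te_1+\dots+t^de_d$. The tangent space to $\hat X$ at $e(t)\otimes y$ is $e(t)\otimes T_y+\langle e'(t)\otimes y\rangle$, where $T_y\subset U$ has dimension $n$. We distinguish three cases according to Theorem \ref{zak}.

\section{The first case}\label{first}

Here we exclude the varieties $Y$ whose general tangent spaces do not meet.

\begin{pro}\label{case1}
If $k\ge45(n+1)^2$, then the variety $Y$ of Proposition \ref{product} has $\delta>0$.
\end{pro}
\begin{proof}
Suppose $\delta=0$. Take a general arc $y(\sigma)$ in $\hat Y$, and denote by $y,y',y'',y'''$ its derivatives at $0$. Since $Y$ is not linear, $y''\notin T_y$. Let $M$ be the limit of $T_y\oplus T_{y(\sigma)}$ as $\sigma\to0$. It has dimension $2n$, and it contains $y'''$ by Remark \ref{collide}. Set
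\[
A^-=e_0\otimes M+e_1\otimes T_y+\langle e_2\otimes y,\ e_3\otimes y\rangle,\qquad
A^+=A^-+\langle e_2\otimes y',\ e_1\otimes y''\rangle.
\]
These spaces have dimensions $3n+2$ and $3n+4$.

For $s\ne0$, consider the limit of the sum of the tangent spaces at
\[
e(0)\otimes y,\qquad e(\varepsilon)\otimes y,\qquad e(0)\otimes y(s\varepsilon).
\]
The first and third points contribute $e_0\otimes M$. By Remark \ref{collide}, the first and second contribute the other summands of $A^-$. The second and third contribute
\[
(s\partial_\sigma-\partial_t)^3\big(e(t)\otimes y(\sigma)\big)\big|_{0}
=-6e_3\otimes y+6s\,e_2\otimes y'-3s^2e_1\otimes y''+s^3e_0\otimes y'''.
\]
By dimension, the limit equals $A^-+\langle2e_2\otimes y'-s\,e_1\otimes y''\rangle$. These spaces are dense in the pencil between $A^-$ and $A^+$, so Lemma \ref{triples} applies.

Let $B$ be the sum of the tangent spaces to $X$ at two general points of one fibre of $X\to\p^1$. Since $\delta=0$, it has dimension $2(n+1)$. Lemma \ref{triples}(1) gives $V=B\oplus\Lambda$, contradicting Proposition \ref{product}.
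\end{proof}

\section{The second case}\label{second}

In this section $Y$ is one of the varieties in items (1) and (2) of Theorem \ref{zak}. For these, three tangent spaces satisfy one relation more than their pairwise intersections account for.

Let $y_1,y_2,y_3\in\hat Y$ be general, and let $T_i=T_{y_i}$. Let $\Phi$ be the component through $(y_1,y_2,y_3)$ of the fibre of the sum map $(\hat Y\setminus0)^3\to U$. Its tangent space at this point is
\[
\mathcal R=\{(r_1,r_2,r_3)\in T_1\oplus T_2\oplus T_3:\ r_1+r_2+r_3=0\}.
\]

\begin{lem}\label{relation}
The space $\mathcal R$ has dimension $3\delta+1$. It is spanned by the relations coming from the $T_i\cap T_j$ and by one further relation $(r_1,r_2,r_3)$. The space
\[
U_0=\langle y_1,y_2,y_3\rangle+\sum_{i<j}T_i\cap T_j+\langle r_1,r_2\rangle
\]
has dimension $3\delta+5$, and $\Phi\subset U_0^3$.
\end{lem}
\begin{proof}
In item (1), $Y=Y'\cap\{h=0\}$, where $Y'$ is the variety of rank one elements of a simple Jordan algebra $\mathcal J$ of rank at least three. The sum $y_1+y_2+y_3$ has rank three. So, after a linear automorphism of $\hat Y'$, the $y_i$ are diagonal matrix units. Let $\mathcal J_{ij}$ be the Peirce spaces, that is, the spaces of matrix entries. They have dimension $\delta+1$ for $i\ne j$, and the tangent space to $\hat Y'$ at $y_i$ is $\bigoplus_j\mathcal J_{ij}$. As $T_i\cap T_j=\mathcal J_{ij}\cap\ker h$ has dimension $\delta$, the form $h$ is nonzero on $\mathcal J_{12}$, $\mathcal J_{13}$ and $\mathcal J_{23}$. The elements of $\mathcal R$ are
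\[
(a_{12}+a_{13},\ a_{23}-a_{12},\ -a_{13}-a_{23}),\qquad a_{ij}\in\mathcal J_{ij},\quad h(a_{12})=h(a_{23})=-h(a_{13}).
\]
This proves the claims on $\mathcal R$. It also shows that $U_0=\ker h\cap\bigoplus_{i\le j\le3}\mathcal J_{ij}$, which has dimension $3\delta+5$. The cone $\hat Y\cap U_0$ has dimension $2\delta+2$. The triples in it with sum $y_1+y_2+y_3$ therefore form a variety of local dimension at least $3(2\delta+2)-(3\delta+5)=\dim\Phi$. Hence $\Phi\subset U_0^3$.

In item (2), the Lie algebra $U$ contains a copy of $\mathfrak{sl}_3$ generated by long root vectors. Write $U=\mathfrak{sl}_3\oplus\mathfrak m$. The coroots of $\mathfrak{sl}_3$ have eigenvalues $0,\pm1$ on $\mathfrak m$, so $\mathfrak m$ is a sum of trivial modules and copies of $\C^3$ and its dual. Let $y_1,y_2,y_3$ be general matrices of rank one in $\mathfrak{sl}_3$. Computing in $\C^3$ and its dual, we see that the spaces $[\mathfrak m,y_i]$ are independent and that $\mathfrak m\to\bigoplus_i[\mathfrak m,y_i]$ is onto. The second fact shows that the conjugates of such triples are dense in $\hat Y^3$. The first shows that all relations among the $T_i=[\mathfrak{sl}_3,y_i]\oplus[\mathfrak m,y_i]$ lie in $\mathfrak{sl}_3$. So we are reduced to the hyperplane section of $\p^2\times\p^2$, treated above.
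\end{proof}

\begin{pro}\label{case2}
If $k\ge45(n+1)^2$, then the variety $Y$ of Proposition \ref{product} is not one of those in items (1) and (2) of Theorem \ref{zak}.
\end{pro}
\begin{proof}
Suppose it is. Let $M=T_1+T_2+T_3$, of dimension $3n-3\delta-1$. For $s\in\C^3$ with distinct coordinates put
\[
U(s)=\langle y_1,y_2,y_3\rangle+\sum_{i<j}T_i\cap T_j+\langle s_1r_1+s_2r_2+s_3r_3\rangle.
\]
By Lemma \ref{relation}, these spaces are dense in a pencil of hyperplanes of $U_0$. Every $r'\in\mathcal R$ satisfies
\[
\sum e(\varepsilon s_i)\otimes r_i'=\varepsilon\,e_1\otimes\sum s_ir_i'+O(\varepsilon^2).
\]
So the limit of the sum of the tangent spaces at the points $e(\varepsilon s_i)\otimes y_i$ contains $e_0\otimes M+e_1\otimes U(s)$. This space has dimension $3n+3$, so it equals the limit. Hence Lemma \ref{triples} applies, with
\[
A^+=B=e_0\otimes M+e_1\otimes U_0.
\]
Let $\Lambda$ be the sum of $k-3$ general tangent spaces and let $\pi:V\to V/\Lambda$ be the projection. By Lemma \ref{triples}(2), $\pi_{|B}$ is onto and its kernel is a general line.

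Consider the map $\Phi\times\C^3\to U_0$ sending $(y',s)$ to $\sum s_iy_i'$. Its source has dimension $3\delta+4$, and its differential at $(y,s)$ has image $U(s)$. The closure $Z$ of its image is therefore an irreducible cone of codimension one. It is not a hyperplane, because $U(s)$ varies. So $\pi$ has degree at least two on the hypersurface $\tilde Z=e_0\otimes M+e_1\otimes Z$ of $B$.

We now deform this to a map on $\hat X^3$. Let $u=y_1+y_2+y_3$. By generic smoothness, near any point of $\Phi$ there is a parametrization $(y',m)\mapsto(y_i(y',m))_i$ of $\hat Y^3$ by an open subset of $\Phi\times M$, with
\[
y_i(y',0)=y_i',\qquad\sum y_i(y',m)=u+m+O(|m|^2).
\]
The maps
\[
g_\varepsilon(y',m,s)=\frac1\varepsilon\Big(\sum_{i=1}^3e(\varepsilon s_i)\otimes y_i(y',\varepsilon m)-e_0\otimes u\Big)\in V
\]
extend holomorphically to $g_0(y',m,s)=e_0\otimes m+e_1\otimes\sum s_iy_i'$. The map $g_0$ is generically finite onto $\tilde Z$. So a general point of $V/\Lambda$ has two nondegenerate preimages under $\pi\circ g_0$ at which $g_0$ takes different values. The same then holds for $g_\varepsilon$, for small $\varepsilon\ne0$ and all nearby points of $V/\Lambda$. Thus every class in an open subset of $V/\Lambda$ comes from two triples in $\hat X$ with different sums in $V$. This contradicts Lemma \ref{project} for $j=3$.
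\end{proof}

\section{The third case}\label{third}

Now $Y$ is a variety of the table and $d\ge1$ is arbitrary. We no longer assume that $X=v_d(\p^1)\times Y$ is generically identifiable.

The simple Lie algebra $\g$ in the last column has a grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$, defined by a minuscule coweight $\omega$. The number $\ell$ is the order of $\omega$ modulo the coroot lattice. Let $G_0$ be the connected subgroup with Lie algebra $\g_0$ of the simply connected group of $\g$. Then $U=\g_1$, and $Y$ is the $G_0$-orbit of a root vector $x$ for a long root $\beta$. The coroot $\beta^\vee$ acts on $\g_1$ with eigenvalues in $\{2,1,0\}$. The eigenspace for $2$ is $\langle x\rangle$, and its sum with the eigenspace for $1$ is $T_x=[\g_0,x]$. In particular $\beta^\vee$ has trace $n+1$ on $\g_1$.

The Killing form identifies $V^*$ with the polynomials $\xi(z)$ of degree at most $d$ with values in $\g_{-1}$. Given points $e(t_i)\otimes x_i$, for $1\le i\le k$, with distinct $t_i$, let $\mathcal E\subset\g_{-1}\otimes\oo_{\p^1}$ be the subsheaf defined by
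\begin{equation}\label{hecke}
\langle\xi(t_i),T_{x_i}\rangle=0,\qquad\langle\xi'(t_i),x_i\rangle=0\qquad(1\le i\le k).
\end{equation}
It has degree $-k(n+1)$, and $H^0(\mathcal E(d))$ is the annihilator of the $k$ tangent spaces. Therefore $V$ is the direct sum of these tangent spaces if and only if
\begin{equation}\label{balanced}
\mathcal E\cong\oo(-d-1)^{\oplus\dim U}.
\end{equation}

\begin{lem}\label{period}
There are $k$ and points satisfying \eqref{balanced} if and only if $\ell$ divides $d+1$.
\end{lem}
\begin{proof}
If $x_i$ is a root vector for $\beta$, then \eqref{hecke} says that, for each root $\gamma$ of $\g_1$, the component of $\xi$ along $-\gamma$ vanishes to order $\gamma(\beta^\vee)$ at $t_i$. So for any choice of the $x_i$, the sheaf $\mathcal E$ arises from the trivial bundle by modifications along cocharacters of $G_0$. It is thus associated with a principal $G_0$-bundle. By Grothendieck's theorem \cite{Gro}, this bundle reduces to a maximal torus. Hence $\mathcal E\cong\bigoplus_\gamma\oo(-\gamma(\nu))$ for some $\nu$ in the coroot lattice. The roots $\gamma$ span the root space, so \eqref{balanced} forces $\nu=(d+1)\omega$. This gives $\ell\mid d+1$.

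Conversely, if the $x_i$ are root vectors for long roots $\beta_i$ of $\g_1$ with $\sum\beta_i^\vee=(d+1)\omega$, then \eqref{balanced} holds. Since roots may be repeated, it is enough to write $\ell\omega$ as such a sum. In the six rows we take the following weights of $U$:
\begin{itemize}
\item $\operatorname{lcm}(a,b)$ entries of an $a\times b$ matrix, spread evenly over rows and columns;
\item the $m$ diagonal entries of a symmetric matrix;
\item the edges of a perfect matching if $m$ is even, or of an $m$-cycle if $m$ is odd;
\item two opposite nonzero weights;
\item the half-spin weights with signs $({+}{+}{+}{+}{+})$, $({-}{-}{-}{-}{+})$, $({-}{+}{+}{+}{-})$, $({+}{-}{-}{-}{-})$;
\item the three diagonal entries of the exceptional Jordan algebra.
\end{itemize}
In each case $\sum\beta_i^\vee$ is orthogonal to the roots of $\g_0$, so it is a multiple of $\omega$. Taking the trace on $\g_1$ shows that it equals $\ell\omega$.
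\end{proof}

\begin{pro}\label{case3}
The variety $X$ is generically identifiable if and only if $\ell$ divides $d+1$.
\end{pro}
\begin{proof}
The condition is necessary by \eqref{direct} and Lemma \ref{period}. Assume that it holds. Then $\dim V=k(n+1)$, and the sum map $\hat X^k\to V$ is dominant. Every decomposition $v=\sum_{i=1}^ke(t_i)\otimes x_i$ of a general $v$ has distinct finite $t_i$ and satisfies \eqref{balanced}. It is determined by the rational function
\[
f(z)=\sum_{i=1}^k\frac{x_i}{z-t_i}=\sum_{j\ge0}z^{-j-1}\sum_{i=1}^kt_i^jx_i,
\]
whose first $d+1$ coefficients are the components of $v$. Let $\tilde f$ and $\tilde{\mathcal E}$ come from a second decomposition of $v$ with $k$ terms. Then $u=f-\tilde f$ is $O(z^{-d-2})$ at infinity. We must show that $u=0$.

Let $\xi\in H^0(\mathcal E(d+1))$, a polynomial of degree at most $d+1$. We claim that $\exp(\ad f)\xi$ is a polynomial too. The first condition in \eqref{hecke} gives $[x_i,\xi(t_i)]=0$. As $x_i$ is conjugate to a long root vector, $[x_i,[x_i,w]]$ is a constant multiple of $\langle x_i,w\rangle x_i$ for $w\in\g_{-1}$. So the second condition gives $[x_i,[x_i,\xi'(t_i)]]=0$. It follows that
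\[
\exp\Big(\frac{\ad x_i}{z-t_i}\Big)\xi=\xi+\frac{[x_i,\xi]}{z-t_i}+\frac{[x_i,[x_i,\xi]]}{2(z-t_i)^2}
\]
is regular at $t_i$. Since $\g_1$ is abelian and $f-x_i/(z-t_i)$ is regular at $t_i$, the claim follows.

Take also $\tilde\xi\in H^0(\tilde{\mathcal E}(d+1))$. Then
\[
\big\langle\exp(\ad f)\xi,\ \exp(\ad\tilde f)\tilde\xi\big\rangle=\big\langle\exp(\ad u)\xi,\ \tilde\xi\big\rangle=\tfrac12\big\langle[u,[u,\xi]],\ \tilde\xi\big\rangle.
\]
The left side is a polynomial. The right side is $O(z^{-2(d+2)+2(d+1)})=O(z^{-2})$. So both vanish. By \eqref{balanced}, the values of the $\xi$ at a general $z$ span $\g_{-1}$, and so do those of the $\tilde\xi$. Hence $[u(z),[u(z),\g_{-1}]]=0$. By the graded Jacobson--Morozov theorem, every $x\in\g_1$ has the form $[x,[x,w]]$ for some $w\in\g_{-1}$. Therefore $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{case3} settles the varieties $v_d(\p^1)\times Y$ with $Y$ in the table, including the case $n=1$. If $n\ge2$ and $X$ is generically identifiable with $\dim V\ge45(n+1)^3$, then $k\ge45(n+1)^2$. By Proposition \ref{product}, $X=v_d(\p^1)\times Y$. By Propositions \ref{case1} and \ref{case2} and Theorem \ref{zak}, $Y$ is in the table.
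\end{proof}

\begin{rmk}\label{low}
The bound $45(n+1)^2$ on the rank cannot be replaced by a constant. Indeed, for every even $b\ge2$, the Segre product $\p^1\times\p^b\times Q^b$ is generically identifiable of rank $b+2$. For $b=2$ this is the format $(2,2,2,3)$ of \cite{HOOS}.

To see this, let $S^j$ be the space of polynomials of degree at most $j$. By Kronecker's normal form, a general tensor is the multiplication $S^1\otimes S^b\to S^{b+1}$, where the quadric is given by a general quadratic form $q$ on $S^{b+1}$. In an expression of the multiplication with $b+2$ terms, the third factors form a basis of $S^{b+1}$. The dual basis consists of forms of rank one on $S^1\otimes S^b$, which are multiples of evaluations. So these expressions are the Lagrange interpolation formulas. Their third factors are proportional to $f_i=f/(z-t_i)$, where $f\in S^{b+2}$ has distinct roots $t_i\in\p^1$.

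The B\'ezoutian
\[
f\wedge g\longmapsto\frac{f(z)g(w)-f(w)g(z)}{z-w}
\]
is an isomorphism $\Lambda^2S^{b+2}\to\operatorname{Sym}^2S^{b+1}$, and it sends $f\wedge f_i$ to $f_i\otimes f_i$. Thus $q$ becomes a general skew form on $S^{b+2}$. Since $f,f_1,\dots,f_{b+2}$ is a basis, the conditions $q(f_i)=0$ say that $f$ lies in the kernel of this form. As $\dim S^{b+2}$ is odd, the kernel is a single general line, and there is exactly one decomposition.
\end{rmk}

\end{document}
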